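# A short proof of the stochastic isoperimetric and affine Sobolev inequalities for $p$-concave functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marín Sola proved that the isoperimetric inequalities for functional quermassintegrals, and Zhang's affine Sobolev inequality, hold in expectation for random models of $p$-concave functions. We prove both theorems by one short argument, in which the variable of the polar projection body is treated as one more sample point. The only geometric inequality we quote is the Brunn–Minkowski inequality. The argument also gives stochastic dominance in the first theorem and all radially non-increasing densities in the second.

## 1. Introduction

### Definitions

We write $|\cdot|$ for Lebesgue measure in the appropriate dimension, $\|\cdot\|$ for the Euclidean norm, and $P_E$ for orthogonal projection onto $E$. For a compact convex set $K\subset\mathbb R^n$, an integer $0\le i\le n-1$ and a vector $v\in\mathbb R^n$, put
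$$
W_i(K)=c_{n,i}\int_{G(n,n-i)}|P_EK|\,dE,\qquad b(K,v)=\|v\|\,|P_{v^\perp}K|. \tag{1}
$$
The first expression is Kubota's formula for the $i$-th quermassintegral, with a constant $c_{n,i}>0$; see [17, Chapter 5]. The second is the support function of the projection body. Both vanish on the empty set and are increasing in $K$. Both are continuous in their arguments for $K\neq\emptyset$.

For a function $g\ge0$ with bounded convex superlevel sets, put
$$
W_i(g)=\int_0^\infty W_i(\{g\ge t\})\,dt,\qquad b(g,v)=\int_0^\infty b(\{g\ge t\},v)\,dt,
$$
taking closures of the level sets if necessary. The *polar projection body* of $g$ is
$$
\Pi^\circ g=\{v\in\mathbb R^n:\ b(g,v)\le1\}.
$$

Throughout, $f:\mathbb R^n\to[0,\infty)$ is upper semicontinuous and quasi-concave, with $0<\int f<\infty$. This includes the $p$-concave functions of [8] for every $p$. The rearrangement $f^*$ is the function for which $\{f^*>t\}$ is the centred open ball of volume $|\{f>t\}|$.

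We next recall the random model of Pivovarov and Rebollo Bueno [15]. Let $x$ be an $n\times N$ matrix with columns $x_k$, let $z\in(0,\infty)^N$, and let $p\in\mathbb R$. Then $\Phi_{x,z}$ is the least $p$-concave function with $\Phi_{x,z}(x_k)\ge z_k$ for all $k$.

Explicitly, let $\varphi(t)=t^p/p$, or $\varphi(t)=\log t$ if $p=0$, so that $\varphi$ is increasing. Over $\operatorname{conv}\{x_k\}$, the hypograph of $\varphi\circ\Phi_{x,z}$ is the convex hull of the downward rays from the points $(x_k,\varphi(z_k))$. With $\Delta=\operatorname{conv}\{e_1,\dots,e_N\}$, this convex hull is
$$
\Big\{(xc,r):\ c\in\Delta,\ r\le\sum_kc_k\varphi(z_k)\Big\}.
$$
Slicing it at height $\varphi(t)$ gives
$$
\{\Phi_{x,z}\ge t\}=x\,C_{z,t}\qquad(t>0), \tag{2}
$$
where $C_{z,t}=\{c\in\Delta:\sum_kc_k\varphi(z_k)\ge\varphi(t)\}$ **does not depend on $x$**.

This is all we use about the construction. We therefore call a *model* any rule satisfying (2) in which

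- the $C_{z,t}$ are convex, possibly empty, subsets of a fixed compact set in $\mathbb R^N$, and
- $\{(z,t,c):c\in C_{z,t}\}$ is closed in $(0,\infty)^{N+1}\times\mathbb R^N$.

This covers the $M$-addition models of [8, §3], in which $\Delta$ is replaced by another compact convex set. It covers $p=+\infty$, where $C_{z,t}=\Delta$ for $t\le1$ and $C_{z,t}=\emptyset$ otherwise [8, Remark 3.2]; the threshold $1$ may also be replaced by $\max_k z_k$. It also covers $p=-\infty$, where $C_{z,t}=\operatorname{conv}\{e_k:z_k\ge t\}$.

Let $(X_k,Z_k)$, $1\le k\le N$, be independent and uniform in the region under the graph of $f$. Define $(X_k^*,Z_k^*)$ in the same way from $f^*$. Put
$$
\Phi=\Phi_{X,Z},\qquad \Phi^*=\Phi_{X^*,Z^*}.
$$

### The theorem

**Theorem 1.** *For every model, the following hold.*

**(a)** *For $0\le i\le n-1$ and $\alpha\ge0$,*
$$
\mathbb P\big(W_i(\Phi)>\alpha\big)\ge\mathbb P\big(W_i(\Phi^*)>\alpha\big).
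$$
*In particular, $\mathbb E\,W_i(\Phi)\ge\mathbb E\,W_i(\Phi^*)$.*

**(b)** *If the measure $\nu$ has a density that is a non-increasing function of $\|v\|$, then*
$$
\mathbb E\,\nu(\Pi^\circ\Phi)\le\mathbb E\,\nu(\Pi^\circ\Phi^*).
$$

The main results of [8], Theorems 1.1 and 1.2, are the expectation inequality in (a), and (b) for rotationally invariant $(-1/n)$-concave densities. Such a density is radial and quasi-concave, hence non-increasing in $\|v\|$. So Theorem 1 contains both results in full. The deterministic Theorem 1.3 of [8] is deduced in Section 4.

### Previous work

For random polytopes, the expectation inequality in (a) is due to Groemer [5], Pfiefer [14], and Hartzoulaki and Paouris [7]. Paouris and Pivovarov developed the method of random linear images $XC$ and the associated stochastic dominance; see [12]. For random convex sets, (b) is the empirical Petty projection inequality of Paouris, Pivovarov and Tatarko [13], who already allow radially decreasing densities. Their proof builds on E. Milman and Yehudayoff [10, §8.2]. The functional statements are due to Marín Sola [8].

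The proofs of inequalities of type (b) that I know, those in [8, 9, 13], share four steps.

1. Write $b$ as a mixed volume and apply Shephard's theorem on mixed volumes of shadow systems [18].
2. Slice the polar projection body by lines, and show that the measure of each slice is quasi-concave in the sample. This uses the Borell–Brascamp–Lieb or Prékopa–Leindler inequality.
3. Apply Christ's form [4] of the Rogers–Brascamp–Lieb–Luttinger inequality to each slice.
4. Reassemble the slices and pass to the limit along Steiner symmetrizations of functions, as in [3].

The proof of the expectation inequality in (a) given in [8] uses the theorems of Shephard and Christ.

### What is new

The main simplification is to leave the variable $v$ unintegrated. If $V$ is uniform in a centred ball $B$ and independent of the sample, then
$$
\mathbb E\,|B\cap\Pi^\circ\Phi|=|B|\;\mathbb P\big(b(\Phi,V)\le1\big). \tag{3}
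$$
Thus (b) is a statement of the same kind as (a), about $N+1$ independent points instead of $N$. Step 2 disappears, together with the concavity assumption on $\nu$, and (b) needs no symmetrization argument of its own.

The remaining tools then become unnecessary too. The function $b$ is a limit of rescaled ordinary volumes, so its convexity follows from a formula for chord lengths, without mixed volumes. All $N+1$ points are conditionally uniform in convex bodies, so Brunn–Minkowski and the choice of a minimizer replace steps 3 and 4. Sections 2 and 3 contain the whole proof. Beyond elementary convexity and measure theory, they use only Kubota's formula (1) and two textbook facts [17, §§1.8, 7.1]:

- **Brunn–Minkowski**, in the form $|\frac12(D-D)|\ge|D|$ for bounded convex $D\subset\mathbb R^m$.
- **Blaschke selection:** the non-empty compact convex subsets of a closed ball form a compact space in the Hausdorff metric.

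The two lemmas below are special cases of known results, and the contribution is the reduction to them. The chord argument in Lemma 2 goes back to Rogers and Shephard [16] and Groemer [5]. The joint convexity of $b$ in the body and the direction is the idea of [10]. Lemma 3 is a case of Christ's inequality. Its first step is Anderson's inequality [1], proved with difference bodies as in Haddad [6, §3], and its second step uses the classical moment-of-inertia device. Identity (2) makes the level-set description in [8, Lemma 3.1] explicit. Random segments appear as extra columns in [13, §1.3], in a different inequality about expected mixed volumes.

## 2. Two lemmas

Call a Borel function $F:\mathbb R^{n\times m}\to[0,\infty]$ *admissible* if

1. $F(Ux)=F(x)$ for every orthogonal $n\times n$ matrix $U$, and
2. $s\mapsto F(x+us^{T})$ is convex on $\mathbb R^m$ for all $x\in\mathbb R^{n\times m}$ and $u\in\mathbb R^n$.

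Here $x+us^T$ is the matrix with columns $x_k+s_ku$. Both properties survive pointwise limits and integration over a parameter.

**Lemma 2.** *Let $C\subset\mathbb R^m$ be compact and convex. Then $W_i(xC)$ is an admissible function of $x\in\mathbb R^{n\times m}$, and $b(xC,v)$ is an admissible function of $[x\ v]\in\mathbb R^{n\times(m+1)}$.*

*Proof.* Continuity and orthogonal invariance are clear. We check the convexity condition first for the volume $|xC|$, in any dimension. We may assume $\|u\|=1$.

For $w\in u^\perp$, let $C^w=\{c\in C:P_{u^\perp}xc=w\}$. Since $(x+us^T)c=xc+\langle s,c\rangle u$, the chord of $(x+us^T)C$ on the line $w+\mathbb Ru$ is the image of $C^w$. If $C^w\ne\emptyset$, its length is
$$
\max_{c,c'\in C^w}\ \langle x^Tu+s,\ c-c'\rangle ,
$$
which is convex in $s$. Integrating over $w$ shows that $|xC|$ is admissible.

Since $P_E(x+us^T)=P_Ex+(P_Eu)s^T$, this result applied in $E$ shows that $|P_E(x+us^T)C|$ is convex in $s$. Integrating over $E$ proves the claim for $W_i$.

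Finally, for $\lambda>0$, adding the segment $[0,\lambda v]$ to a convex set lengthens each chord parallel to $v$ by $\lambda\|v\|$. Hence
$$
\big|[x\ v]\,(C\times[0,\lambda])\big|=\big|xC+[0,\lambda v]\big|=|xC|+\lambda\,b(xC,v).
$$
The left side is an admissible function of $[x\ v]$, by the volume case. Divide by $\lambda$ and let $\lambda\to\infty$. $\square$

**Lemma 3.** *Let $F$ be admissible. Let $Y$ have independent columns, uniform in convex bodies $K_1,\dots,K_m$. Let $Y^*$ have independent columns, uniform in the centred balls of the same volumes. Then, for all $\alpha\ge0$,*
$$
\mathbb P\big(F(Y)\le\alpha\big)\le\mathbb P\big(F(Y^*)\le\alpha\big).
$$

*Proof.* For a tuple $L=(L_1,\dots,L_m)$ of convex bodies, put
$$
J(L)=\big|\{F\le\alpha\}\cap(L_1\times\dots\times L_m)\big|.
$$
We must show that $J$ is at least as large at the tuple of balls as at $K=(K_1,\dots,K_m)$.

For a unit vector $u$, the Steiner symmetrization $S_u$ slides each chord parallel to $u$ until its midpoint lies in $u^\perp$. It preserves convexity, volume, and containment in a centred ball. Write $S_uL=(S_uL_1,\dots,S_uL_m)$.

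*Step 1: $J(L)\le J(S_uL)$.* Fix a matrix $y$ with columns in $u^\perp$, and consider the fibre $\{y+us^T:s\in\mathbb R^m\}$. The set
$$
A=\{s:F(y+us^T)\le\alpha\}
$$
is convex. Also $A=-A$, because reflection in $u^\perp$ takes $y+us^T$ to $y-us^T$.

If $\prod L_k$ meets the fibre, it does so in a box $a+Q$ with $Q=-Q$, and $\prod S_uL_k$ meets the fibre in $Q$. The convex set $D=A\cap(a+Q)$ satisfies $\frac12(D-D)\subset A\cap Q$. By Brunn–Minkowski,
$$
|A\cap(a+Q)|\le|A\cap Q|.
$$
Integrate over $y$.

*Step 2: passing to balls.* Fix a centred closed ball containing all the $K_k$. Let $\mathcal K$ be the set of tuples $L$ of convex bodies in this ball with $|L_k|=|K_k|$ for all $k$ and $J(L)\ge J(K)$. It contains $K$.

Hausdorff convergence of compact convex sets implies almost everywhere convergence of their indicators. So the volumes, $J$, and
$$
I(L)=\sum_k\int_{L_k}\|\xi\|^2\,d\xi
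$$
are continuous. By Blaschke selection, $\mathcal K$ is compact, and $I$ attains its minimum at some $L\in\mathcal K$.

By Step 1, $S_uL\in\mathcal K$ for every $u$. Centring a chord of length $\ell$, whose midpoint is at distance $d$ from $u^\perp$, lowers its contribution to $I$ by $\ell d^2$. By minimality, almost every chord of $L_k$ parallel to $u$ is already centred, so $L_k=S_uL_k$. Each $L_k$ is thus symmetric in every hyperplane through the origin, and is therefore a centred ball. Since $L\in\mathcal K$, we have $J(L)\ge J(K)$. $\square$

## 3. Proof of Theorem 1

The heights $Z_k$ and $Z_k^*$ have the same density, namely $r\mapsto|\{f\ge r\}|/\int f$. Given $Z=z$, the points $X_k$ are independent and uniform in the sets $\{f\ge z_k\}$, which are almost surely convex bodies. Given $Z^*=z$, the points $X_k^*$ are independent and uniform in the centred balls of the same volumes.

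By (2),
$$
W_i(\Phi_{x,z})=\int_0^\infty W_i(xC_{z,t})\,dt,\qquad b(\Phi_{x,z},v)=\int_0^\infty b(xC_{z,t},v)\,dt. \tag{4}
$$
The closedness condition on the model makes both integrands upper semicontinuous in $(x,v,z,t)$, so these functions are jointly Borel. For fixed $z$, Lemma 2 shows that the first function in (4) is admissible in $x$, and that the second is admissible in $[x\ v]$.

**(a)** Apply Lemma 3 to the first function in (4), conditionally on the heights. Averaging over their common law gives
$$
\mathbb P\big(W_i(\Phi)\le\alpha\big)\le\mathbb P\big(W_i(\Phi^*)\le\alpha\big).
$$
Take complements. Integrating over $\alpha$ gives the inequality for expectations.

**(b)** Let $V$ be uniform in a centred ball $B$ and independent of both samples. Apply Lemma 3 to the second function in (4), with the $N+1$ bodies
$$
\{f\ge z_1\},\ \dots,\ \{f\ge z_N\},\ B.
$$
The last body is already a centred ball. Averaging over the heights gives
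$$
\mathbb P\big(b(\Phi,V)\le1\big)\le\mathbb P\big(b(\Phi^*,V)\le1\big).
$$
By (3), which is Fubini's theorem, this says
$$
\mathbb E\,|B\cap\Pi^\circ\Phi|\le\mathbb E\,|B\cap\Pi^\circ\Phi^*|. \tag{5}
$$
By monotone convergence, (5) also holds for $B=\mathbb R^n$.

If $\psi$ is the density of $\nu$, then
$$
\nu(M)=\int_0^\infty|\{\psi>\tau\}\cap M|\,d\tau \tag{6}
$$
for every Borel set $M$. Up to a null set, each $\{\psi>\tau\}$ is empty, a centred ball, or $\mathbb R^n$. Integrating (5) over $\tau$ proves (b). $\square$

## 4. The deterministic inequalities

For completeness, we recover the remaining results of [8]. The first inequality below is due to Bobkov, Colesanti and Fragalà [2] and to V. Milman and Rotem [11]. The second contains [8, Theorem 1.3]. For Lebesgue measure, it is Zhang's affine Sobolev inequality [19] in rearrangement form, for quasi-concave functions.

**Corollary 4.** *For $i$ and $\nu$ as in Theorem 1,*
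$$
W_i(f)\ge W_i(f^*)\qquad\text{and}\qquad\nu(\Pi^\circ f)\le\nu(\Pi^\circ f^*).
$$

*Proof.* Take infinite sequences of samples. Build $\Phi_N$ and $\Phi_N^*$ from the first $N$ of them, using the model with $p=-\infty$. Then
$$
\{\Phi_N\ge t\}=\operatorname{conv}\{X_k:k\le N,\ Z_k\ge t\}\subset\{f\ge t\}.
$$
Hence $W_i(f)\ge W_i(\Phi_N)$ and $\Pi^\circ f\subset\Pi^\circ\Phi_N$.

Almost surely, the points $(X_k^*,Z_k^*)$ form a dense subset of the open set $\{(\xi,r):0<r<f^*(\xi)\}$. On this event, for every $t>0$, the points $X_k^*$ with $Z_k^*\ge t$ form a dense subset of the open ball $\{f^*>t\}$. So the convex sets $\{\Phi_N^*\ge t\}$ increase to that ball. For all but countably many $t$, the ball has the same closure as $\{f^*\ge t\}$.

Monotone convergence now gives $W_i(\Phi_N^*)\uparrow W_i(f^*)$, and $b(\Phi_N^*,v)\uparrow b(f^*,v)$ for every $v$. In particular, the sets $\Pi^\circ\Phi_N^*$ decrease to $\Pi^\circ f^*$. By Theorem 1(a) and monotone convergence,
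$$
W_i(f)\ge\mathbb E\,W_i(\Phi_N)\ge\mathbb E\,W_i(\Phi_N^*)\longrightarrow W_i(f^*).
$$
For each centred ball $B$, by (5) and bounded convergence,
$$
|B\cap\Pi^\circ f|\le\mathbb E\,|B\cap\Pi^\circ\Phi_N|\le\mathbb E\,|B\cap\Pi^\circ\Phi_N^*|\longrightarrow|B\cap\Pi^\circ f^*|.
$$
The resulting inequality extends to $B=\mathbb R^n$, and (6) finishes the proof. $\square$

## References

1. T. W. Anderson, *The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities*, Proc. Amer. Math. Soc. 6 (1955).
2. S. Bobkov, A. Colesanti, I. Fragalà, *Quermassintegrals of quasi-concave functions and generalized Prékopa–Leindler inequalities*, Manuscripta Math. 143 (2014).
3. H. J. Brascamp, E. H. Lieb, J. M. Luttinger, *A general rearrangement inequality for multiple integrals*, J. Funct. Anal. 17 (1974).
4. M. Christ, *Estimates for the $k$-plane transform*, Indiana Univ. Math. J. 33 (1984).
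5. H. Groemer, *On the mean value of the volume of a random polytope in a convex set*, Arch. Math. 25 (1974).
6. J. Haddad, *A Rogers–Brascamp–Lieb–Luttinger inequality in the space of matrices*, arXiv:2309.13298.
7. M. Hartzoulaki, G. Paouris, *Quermassintegrals of a random polytope in a convex body*, Arch. Math. 80 (2003).
8. F. Marín Sola, *On stochastic forms of functional isoperimetric inequalities*, arXiv:2509.04108.
9. F. Marín Sola, *On general versions of the Petty projection inequality*, arXiv:2503.00949.
10. E. Milman, A. Yehudayoff, *Sharp isoperimetric inequalities for affine quermassintegrals*, J. Amer. Math. Soc. 36 (2023).
11. V. Milman, L. Rotem, *Mixed integrals and related inequalities*, J. Funct. Anal. 264 (2013).
12. G. Paouris, P. Pivovarov, *Randomized isoperimetric inequalities*, arXiv:1607.00519.
13. G. Paouris, P. Pivovarov, K. Tatarko, *Empirical forms of the Petty projection inequality*, arXiv:2501.00253.
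14. R. E. Pfiefer, *The extrema of geometric mean values*, Ph.D. thesis, University of California, Davis, 1982.
15. P. Pivovarov, J. Rebollo Bueno, *A stochastic Prékopa–Leindler inequality for log-concave functions*, arXiv:1912.06904; and *Stochastic forms of Brunn's principle*, arXiv:2007.03888.
16. C. A. Rogers, G. C. Shephard, *Some extremal problems for convex bodies*, Mathematika 5 (1958).
17. R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.
18. G. C. Shephard, *Shadow systems of convex sets*, Israel J. Math. 2 (1964).
19. G. Zhang, *The affine Sobolev inequality*, J. Differential Geom. 53 (1999).
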